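\documentclass[a4paper]{jpconf}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\title{Neutrino induced meson productions beyond forward limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the PCAC relation for neutrino-induced meson productions off
the nucleon to first order in the lepton angle, for every final state
and with the lepton mass retained.
The parity-violating azimuthal asymmetry and the $\nu$--$\bar\nu$
difference of the in-plane asymmetry are fixed by on-shell pion- and
photon-induced amplitudes, with no axial form factor.
We give them in closed form for $\pi N$, $\eta N$, $K\Lambda$ and
$K\Sigma$.
Unitarity also yields an inclusive relation for a transversely
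polarized nucleon.
We show that the same assumptions fix neither the other two
first-order coefficients nor the $Q^2$ slope of $F_2$.
\end{abstract}

\section{Introduction}

Long-baseline experiments searching for leptonic CP violation compare
neutrino and antineutrino events, many of which contain mesons
produced in the resonance region~\cite{nustec}.
The vector current for these reactions is well constrained by
electromagnetic data, but the axial current is not.
Predictions that need no model of the axial current are therefore
valuable.

The standard prediction of this kind is Adler's theorem~\cite{adler64}.
At lepton angle $\theta=0$, parity-violating effects vanish, and the
partially conserved axial current (PCAC) hypothesis relates the cross
section to that of $\pi N\to X$.
Nakamura, Kamano, Lee and Sato~\cite{source,pcac} combined this with
their dynamical coupled-channels (DCC) model to predict $F_2(Q^2=0)$
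for $X=\pi N,\pi\pi N,\eta N,K\Lambda,K\Sigma$.
The lepton mass correction at small angles is known for the cross
section averaged over the azimuth~\cite{adler05,ps70,bs09}.
In the resonance region, the azimuthal dependence has been calculated
with models of the axial current~\cite{adler68,hnv,nks}.
The DCC model of Ref.~\cite{nks}, for example, uses PCAC for the axial
couplings and an ansatz for their form factors.
The general azimuthal decomposition and the origin of its
parity-violating terms are discussed in Refs.~\cite{hnv,sob}, and the
DCC angular distributions are now entering event
generators~\cite{neut}.

In this work we derive the next term of the PCAC relation itself.
It is linear in $\theta$, and it drops out of the azimuthal average.
Our main results are Eqs.~(\ref{eq:pv}) and (\ref{eq:diff}) for any
channel, their two-body form Eq.~(\ref{eq:two}), and the inclusive
relation Eq.~(\ref{eq:incl}).
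To our knowledge they have not been given before.
We also show which terms cannot be predicted in this way.
We assume isospin symmetry and work at lowest order in the electroweak
couplings.

\section{Coupled-channels amplitudes}

The input consists of amplitudes that a coupled-channels analysis such
as Ref.~\cite{knls} provides. No particular model is assumed.
Let $X$ be a nonstrange hadronic state of mass $W$, with invariant
phase space $d\Phi$.
We write $V^\mu=\bra{X}\bar u\gamma^\mu d\ket{N}$ and
$A^\mu=\bra{X}\bar u\gamma^\mu\gamma_5 d\ket{N}$.
In the rest frame of $X$, the nucleon moves along $-\hat q$, and
$\perp$ denotes spatial components orthogonal to $\hat q$.
Let $T$ be the on-shell invariant amplitude for $\pi^+N\to X$ with the
pion incident along $\hat q$, and define
\begin{equation}
\vec\Gamma=\frac{e}{\sqrt2}\,\vec V_\perp(Q^2=0),\qquad
\vec H=\frac{e}{\sqrt2}\,\vec A_\perp(Q^2=0),
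\end{equation}
where $e>0$ is the proton charge.
By isospin symmetry, $\vec\Gamma$ is the isovector $\gamma N\to X$
amplitude with the isospin index of the photon rotated to that of
$\pi^+$.
It is thus fixed by $\gamma p$ and $\gamma n$ amplitudes, whereas
$\vec H$ is unknown.
All amplitudes are matrices in spin space, and we use
$\ip{F}{F'}=\frac12{\rm Tr}\,F^\dagger F'$.

For $X=\pi N,\eta N,K\Lambda,K\Sigma$, let the meson direction $\hat r$
have polar and azimuthal angles $(\vartheta,\phi)$ about $\hat q$, and
put $c=\cos\vartheta$.
The decomposition of Chew, Goldberger, Low and Nambu
(CGLN)~\cite{cgln} is
\begin{eqnarray}
\frac{T}{8\pi W}&=&f_1+f_2U,\qquad
U=(\vec\sigma\cdot\hat r)(\vec\sigma\cdot\hat q),
\label{eq:T}\\
\frac{\vec\Gamma\cdot\vec\epsilon}{8\pi W}&=&
i\vec\sigma\cdot\vec\epsilon\,\cF_1
+(\vec\sigma\cdot\hat r)\,\vec\sigma\cdot(\hat q\times\vec\epsilon\,)\,\cF_2
+i(\hat r\cdot\vec\epsilon\,)
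(\vec\sigma\cdot\hat q\,\cF_3+\vec\sigma\cdot\hat r\,\cF_4).
\label{eq:cgln}
\end{eqnarray}
For $i=1,2$ one has $f_i=\sum_{n\ge1}f_{i,n}P'_n(c)$ and
$\cF_i=\sum_{n\ge1}\cF_{i,n}P'_n(c)$, with
\begin{eqnarray}
f_{1,n}&=&f_{(n-1)+}-f_{(n+1)-},\qquad f_{2,n}=f_{n-}-f_{n+},\nonumber\\
\cF_{1,n}&=&(n-1)M_{(n-1)+}+E_{(n-1)+}+(n+2)M_{(n+1)-}+E_{(n+1)-},
\label{eq:pw}\\
\cF_{2,n}&=&(n+1)M_{n+}+nM_{n-}.\nonumber
\end{eqnarray}

The relative sign of $T$ and $\vec\Gamma$ matters below, and it depends
on the phase of the pion field.
We choose the axial current to be
$f_\pi\partial_\mu\pi^a+g_A\bar N\gamma_\mu\gamma_5(\tau^a/2)N+\cdots$,
with $f_\pi=92.2$~MeV and $g_A>0$.
Its conservation in the chiral limit requires the coupling
$+(g_A/2f_\pi)\bar N\gamma^\mu\gamma_5\tau^aN\partial_\mu\pi^a$.
Minimal substitution then gives a positive Kroll-Ruderman term in
$\cF_1(\gamma p\to\pi^+n)$, which is the usual convention of multipole
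analyses.

Unitarity and time reversal imply that
$\sum_X\int d\Phi\,T^\dagger\vec\Gamma$ is twice the amplitude
$\vec\Gamma$ for $X=\pi^+N$ at $\vartheta=0$, with each $\cF_i$ replaced
by $\IM\cF_i$.
This is the multichannel form of Watson's theorem~\cite{watson}.
At $\vartheta=0$, Eq.~(\ref{eq:cgln}) equals
$i\vec\sigma\cdot\vec\epsilon\,(\cF_1-\cF_2)$.
Together with the optical theorem, we have
\begin{equation}
\sum_X\!\int\! d\Phi\,T^\dagger\vec\Gamma
=16\pi W\,i\vec\sigma_\perp\IM(\cF_1-\cF_2)_{0},\qquad
\sum_X\!\int\! d\Phi\,T^\dagger T=16\pi W\,\IM(f_1+f_2)_{0}.
\label{eq:unit}
\end{equation}
The subscript 0 means $X=\pi^+N$ and $\vartheta=0$.
In the CGLN isospin notation, these amplitudes are
$f^{(+)}\mp f^{(-)}$ and $\cF^{(+)}\mp\cF^{(-)}$, with the upper sign
for $N=p$ and the lower for $N=n$.

\section{PCAC and neutrino-induced meson productions at small angles}

We first fix the kinematics of $\nu(k)+N(p)\to l^-(k')+X$.
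The lepton is an electron or a muon, so its mass obeys $m<m_\pi$.
In the laboratory frame, $k=(E,\vec k)$, $k'=(E',\vec k')$ and
$q=k-k'=(\omega,\vec q\,)$, with $Q^2=-q^2$.
The $z$ axis is along $\vec q$ and the $y$ axis along
$\vec k\times\vec k'$.
Both leptons then have the $x$ component
$\kappa=E|\vec k'|\sin\theta/|\vec q\,|$.
A boost along $z$ leads to the rest frame of $X$, where the momentum
transfer has magnitude $q_c$.

We label this reaction by $s=+1$.
The label $s=-1$ denotes the antineutrino reaction with $N$ and $X$
replaced by their isospin mirrors, for instance
$\bar\nu n\to l^+n\pi^-$ for $\nu p\to l^-p\pi^+$.
The two have the same hadronic amplitude $J^\mu=V^\mu-A^\mu$ up to a
phase, so that
\begin{eqnarray}
\sigma_s(X)&\equiv&\frac{d\sigma_s}{dQ^2d\omega\,d\Phi}
=\frac{G_F^2V_{ud}^2}{16\pi^2m_NE^2}\,L^{\mu\nu}\ip{J_\mu}{J_\nu},
\label{eq:xs}\\
L^{\mu\nu}&=&k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'
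-is\,\varepsilon^{\mu\nu\rho\sigma}k_\rho k'_\sigma,
\qquad\varepsilon^{0123}=1 .
\end{eqnarray}
Write $L(v,v')=L^{\mu\nu}v_\mu v'_\nu$, and let $v=(0,v_x,v_y,0)$.
Using $2k\cdot k'=Q^2+m^2$ and $L^{\mu\nu}q_\nu=-m^2k^\mu$, we find the
exact contractions
\begin{eqnarray}
L(p,p)&=&m_N^2\left[2EE'-(Q^2+m^2)/2\right],\nonumber\\
L(p,q)&=&-m^2m_NE,\qquad L(q,q)=m^2(Q^2+m^2)/2,
\label{eq:L}\\
L(p,v)&=&-m_N\kappa\left[(E+E')v_x-is|\vec q\,|v_y\right],\qquad
L(q,v)=m^2\kappa v_x.\nonumber
\end{eqnarray}

We count $\theta$, $m$ and $m_\pi$ as $O(\lambda)$, at fixed $E$, $W$
and hadron angles.
Then $Q^2=m^2\omega/E'+EE'\theta^2+O(\lambda^4)$ and
$\kappa=(EE'\theta/\omega)[1+O(\lambda^2)]$.
The contraction of $L$ with two transverse vectors is $O(\lambda^2)$.
With our pion phase, the pion pole of $A^\mu$ is $q^\mu\cT/D$, where
\begin{equation}
\cT=i\sqrt2f_\pi T,\qquad D=Q^2+m_\pi^2 .
\end{equation}

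We use the two standard assumptions of PCAC calculations.
\begin{itemize}
\item[(i)] The amplitudes $V^\mu$ and $A^\mu-q^\mu\cT/D$ are smooth.
They are $O(1)$, and their transverse parts differ from the values at
$Q^2=0$ by $O(\lambda^2)$.
\item[(ii)] The divergences are $q\cdot V=0$ and
$q\cdot A=m_\pi^2\cT/D+O(m_\pi^2)$.
\end{itemize}
At $Q^2=0$, (ii) is the replacement of the off-shell pion amplitude by
the on-shell one made in Ref.~\cite{source}.
Because of pion exchange, (i) is not uniform when a final pion lies
within an angle $O(\lambda)$ of $\hat q$.
Our error estimates refer to configurations outside this cone.
For $m=0$ and $\theta\to0$ at fixed $m_\pi$, (i) can be replaced by
continuity at $Q^2=0$, and no such restriction is needed.

The part of $J^\mu$ that is not transverse lies in the span of $p$ and
$q$. We can therefore write, without approximation,
\begin{equation}
J^\mu=-w^\mu\cT+J_\perp^\mu+a\,p^\mu+b\,q^\mu,\qquad
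w^\mu=\frac{p^\mu}{m_N\omega}+\frac{q^\mu}{D}.
\label{eq:dec}
\end{equation}
Since $p$ and $q$ remain linearly independent as $\lambda\to0$, (i)
gives $b=O(1)$.
Since $q\cdot w=m_\pi^2/D$, (ii) gives
$m_N\omega a=Q^2b+O(m_\pi^2)$, and hence $a=O(\lambda^2)$.
From Eq.~(\ref{eq:L}),
\begin{eqnarray}
L(w,w)&=&\frac{2EE'}{\omega^2}\left[C+O(\lambda^2)\right],\qquad
C=\left(1-\frac{m^2\omega}{2E'D}\right)^2
+\left(\frac{m\omega\theta}{2D}\right)^2,\\
L(w,v)&=&-\kappa\left[u\,v_x-is\frac{|\vec q\,|}{\omega}v_y\right],
\qquad u=\frac{E+E'}{\omega}-\frac{m^2}{D}.
\end{eqnarray}
Here $C$ is Adler's lepton mass factor~\cite{adler05}, and $u$ is its
counterpart at the next order.

Now rotate $X$ by $180^\circ$ about $z$, and split $\sigma_s$ into parts
even and odd under this rotation.
The rotation reverses $J_\perp$ relative to the other terms of
Eq.~(\ref{eq:dec}).
The odd part therefore consists of exactly the terms linear in
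$J_\perp$.
Among them, $aL(p,v)$ and $bL(q,v)$ are $\kappa\,O(\lambda^2)$, which
leaves $2\kappa\,\RE\ip{\cT}{uJ_x-isJ_y}$.
In the even part, $L(w,p)=O(1)$ and $L(w,q)=O(\lambda^2)$, so every term
other than $L(w,w)\ip{\cT}{\cT}$ is $O(\lambda^2)$.
With ${\cal N}=G_F^2V_{ud}^2f_\pi^2E'/(4\pi^2m_NE\omega^2)$, we obtain
\begin{eqnarray}
\sigma_s^{\rm even}&=&{\cal N}\left[C\ip{T}{T}+O(\lambda^2)\right],
\label{eq:even}\\
\sigma_s^{\rm odd}&=&{\cal N}\,\frac{\omega\theta}{ef_\pi}
\left[u\,\IM\ip{T}{\Gamma_x-H_x}-s\,\RE\ip{T}{\Gamma_y-H_y}
+O(\lambda^2)\right].
\label{eq:odd}
\end{eqnarray}
Because $\int d\Phi\ip{T}{T}\simeq4m_N\omega\,\sigma_{\pi N\to X}$,
Eq.~(\ref{eq:even}) at $m=\theta=0$ is the known relation
$F_2=(2f_\pi^2/\pi)\sigma_{\pi N\to X}$ used in Ref.~\cite{source}.
Equation~(\ref{eq:odd}) is the entire first-order correction.

It remains to eliminate $\vec H$.
Let $\bar X$ be the reflection of $X$ in the lepton plane.
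This reflection changes the signs of $T$, $\Gamma_y$ and $H_x$, and
preserves those of $\Gamma_x$ and $H_y$, up to a common unitary
transformation of the spins.
Hence $\ip{T}{\Gamma_x}$ and $\ip{T}{H_y}$ are odd under $X\to\bar X$,
while $\ip{T}{\Gamma_y}$ and $\ip{T}{H_x}$ are even.
Within each pair, exactly one term carries the factor $s$ in
Eq.~(\ref{eq:odd}).
It follows that
\begin{eqnarray}
\frac14\sum_{s=\pm1}
\left[\sigma^{\rm odd}_s(X)-\sigma^{\rm odd}_s(\bar X)\right]
&=&{\cal N}\,\frac{\omega\theta}{ef_\pi}
\left[u\,\IM\ip{T}{\Gamma_x}+O(\lambda^2)\right],
\label{eq:pv}\\
\frac14\sum_{s=\pm1}s
\left[\sigma^{\rm odd}_s(X)+\sigma^{\rm odd}_s(\bar X)\right]
&=&-{\cal N}\,\frac{\omega\theta}{ef_\pi}
\left[\RE\ip{T}{\Gamma_y}+O(\lambda^2)\right].
\label{eq:diff}
\end{eqnarray}
These relations hold for every channel, including $\pi\pi N$.
Their only hadronic input is $f_\pi$ and the on-shell $\pi N\to X$ and
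$\gamma N\to X$ amplitudes.
Their relative error has the same order as that of the forward relation.

\section{Result}

We first evaluate the two-body channels.
Let $\hat t=(\cos\phi,\sin\phi,0)$ and $\hat n=(-\sin\phi,\cos\phi,0)$,
and put $\sigma_n=\vec\sigma\cdot\hat n$.
Reflection in the hadron plane gives
$\ip{T}{\vec\Gamma\cdot\hat t\,}=\ip{T}{\vec H\cdot\hat n}=0$.
From Eqs.~(\ref{eq:T}) and (\ref{eq:cgln}),
\begin{equation}
U=c-i\sigma_n\sin\vartheta,\qquad
\vec\Gamma\cdot\hat n=8\pi W(\cF_1-\cF_2U)\,i\sigma_n .
\end{equation}
The required traces are ${\rm Tr}\,\sigma_n=0$ and
$\frac12{\rm Tr}(Ui\sigma_n)=-\frac12{\rm Tr}(U^\dagger i\sigma_n)=\sin\vartheta$.
They give $\ip{T}{\vec\Gamma\cdot\hat n}=-(8\pi W)^2Z$, where
\begin{equation}
Z=\sin\vartheta\,\left(f_1^*\cF_2+f_2^*\cF_1\right).
\label{eq:Z}
\end{equation}
We collect the unknown axial amplitude in
$Y=i\ip{T}{\vec H\cdot\hat t\,}/(8\pi W)^2$.
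With the meson momentum $k_M$ and $d\Phi=k_Md\Omega/(16\pi^2W)$,
Eq.~(\ref{eq:odd}) becomes
\begin{eqnarray}
\frac{d\sigma_s^{\rm odd}}{dQ^2d\omega\,d\Omega}
&=&4Wk_M\,{\cal N}\,\frac{\omega\theta}{ef_\pi}
\Big[(u\,\IM Z+s\,\IM Y)\sin\phi\nonumber\\
&&\qquad\qquad\qquad
+\,(s\,\RE Z+u\,\RE Y)\cos\phi+O(\lambda^2)\Big].
\label{eq:two}
\end{eqnarray}
The leading even part is $4Wk_M{\cal N}CI$, with
$I=|f_1|^2+|f_2|^2+2c\,\RE f_1^*f_2$.
Thus $Z$ predicts the $\nu+\bar\nu$ sum of the $\sin\phi$ coefficient
and the $\nu-\bar\nu$ difference of the $\cos\phi$ coefficient.
A neutrino beam alone also suffices: two beam energies separate $Z$
from $Y$, and for $E\gg\omega$ the weight of $Y$ in the $\sin\phi$ term
is suppressed by $1/u\simeq\omega/2E$.
The orthogonality of the $P'_n$ with weight $1-c^2$ gives
\begin{equation}
\int d\Omega\,\sin\vartheta\,Z
=4\pi\sum_{n\ge1}\frac{n(n+1)}{2n+1}
\left(f_{1,n}^*\cF_{2,n}+f_{2,n}^*\cF_{1,n}\right),
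\end{equation}
which can be evaluated from partial-wave tables through
Eq.~(\ref{eq:pw}).

Next we sum over all channels.
Take $m=0$, polarize the nucleon along $\pm\hat x$, and let
${\cal A}_s=(\sigma_\uparrow-\sigma_\downarrow)/(\sigma_\uparrow+\sigma_\downarrow)$
be the inclusive asymmetry at fixed $E$, $W$ and $\theta$.
Equations~(\ref{eq:even}) and (\ref{eq:odd}) still hold if
$1\pm\sigma_x$ is inserted in the trace and the rotation also acts on
the spin.
After integration over $X$, the even part gives the denominator of
${\cal A}_s$ and the odd part gives its numerator.
Reflection in the lepton plane reverses the spin, so only
$\ip{T}{\Gamma_x}$ and $\ip{T}{H_y}$ contribute to the numerator.
The latter cancels in the sum over $s$.
Equation~(\ref{eq:unit}) then gives, with the accuracy of (ii),
\begin{equation}
\lim_{\theta\to0}\frac{{\cal A}_{+}+{\cal A}_{-}}{2\theta}
=\frac{E+E'}{ef_\pi}\,
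\frac{\IM(\cF_1-\cF_2)_0}{\IM(f_1+f_2)_0}.
\label{eq:incl}
\end{equation}
The left side includes $\pi\pi N$ and every other open channel, while
the right side needs only single-pion amplitudes at zero angle.
The use of unitarity for a product of pion and photon amplitudes is
familiar from the sum rule of Fubini, Furlan and Rossetti~\cite{ffr}.
Equation~(\ref{eq:incl}) holds at each $W$ and needs no dispersion
relation.

We now show that the same assumptions do not determine $Y$.
Take any current that satisfies (i), (ii), Lorentz covariance, parity,
isospin and the multichannel Watson theorem.
Add to it the transverse axial amplitude
\begin{equation}
\delta\vec H=-i\left[\alpha\,\vec\nabla T
+\beta\,T\,i(\vec\sigma\times\hat q)\right].
\label{eq:def}
\end{equation}
Here $\alpha$ and $\beta$ are real functions of $W$, common to all
channels.
The gradient $\vec\nabla$ acts on the unit vector $\hat q$ at fixed $X$,
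and $\vec\sigma$ acts on the initial spin.
The added term is an isovector and an axial vector.
It changes neither $V^\mu$, nor $q\cdot A$, nor the pion pole.

To check Watson's theorem, regard an amplitude as a map from nucleon
spin states to hadronic states of mass $W$ at rest.
The theorem states that time reversal $\Theta$ acts as
$\Theta\vec A(\hat q)\Theta^{-1}=-\vec A(-\hat q)$; its usual form
follows because $\Theta$ exchanges in and out states.
Applied to the pion pole, this gives
$\Theta\cT(\hat q)\Theta^{-1}=\cT(-\hat q)$.
Both $\vec\nabla$ and $i\vec\sigma\times\hat q$ commute with $\Theta$
and are odd under $\hat q\to-\hat q$.
Since $\cT\propto iT$, Eq.~(\ref{eq:def}) obeys the required condition.

Using $\hat t\cdot\vec\nabla c=\sin\vartheta$ and
$\hat t\cdot(\vec\sigma\times\hat q)=\sigma_n$, we find
\begin{equation}
\RE\delta Y=\frac{\alpha}{2}\sin\vartheta\,\frac{\partial I}{\partial c},
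\qquad
\IM\delta Y=\alpha\,\frac{\IM\ip{T}{\hat t\cdot\vec\nabla T}}{(8\pi W)^2}
+2\beta\sin\vartheta\,\IM f_1^*f_2 .
\end{equation}
The determinant of this map from $(\alpha,\beta)$ to $\delta Y$ is
$\sin^2\vartheta\,(\partial I/\partial c)\,\IM f_1^*f_2$.
It is nonzero wherever the pion-induced reaction has nonzero angular
slope and nonzero polarization.
At any such point $Y$ can take every complex value.
Exactly two combinations of the four $\sin\phi$ and $\cos\phi$
coefficients for $\nu$ and $\bar\nu$ are therefore fixed there, and they
are those given by $Z$.

Similarly, $\delta A^\mu=\gamma(Q^2p^\mu+m_N\omega q^\mu)\cT$ with real
$\gamma$ is conserved, has no pole and meets all the conditions above.
For $m=0$ it multiplies the leading cross section by
$(1+\gamma m_N\omega Q^2)^2$.
Thus the $Q^2$ slope of $F_2$ is not fixed either.
Going further requires additional input, such as neutrino data, lattice
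QCD, or the current algebra relation to electroproduction of an extra
soft pion~\cite{aw68}.

To see the size of the predicted effects, consider $\nu p\to l^-p\pi^+$
near the $\Delta(1232)$, keeping only the $S_{31}$ and $P_{33}$ waves.
We write $f_{l\pm}=e^{i\delta}\sin\delta/k_M$,
$E_{0+}=\bar Ee^{i\delta_{31}}$ and $M_{1+}=\bar Me^{i\delta_{33}}$.
Equation~(\ref{eq:Z}) gives
\begin{eqnarray}
Z&=&\sin\vartheta\left[2f_{0+}^*M_{1+}-f_{1+}^*E_{0+}
+3c\,f_{1+}^*(M_{1+}-E_{1+})\right],\\
\IM Z&=&\frac{\sin\vartheta}{k_M}\sin(\delta_{33}-\delta_{31})
\left[2\bar M\sin\delta_{31}+\bar E\sin\delta_{33}\right].
\label{eq:delta}
\end{eqnarray}
Empirically $\delta_{31}<0$, $\bar E<0$ and $\bar M>0$~\cite{said,maid}.
The two terms therefore add, and the parity-violating coefficient is
negative.

The sign convention can be checked independently.
For the $P_{33}$ wave with magnetic dipole excitation,
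$T\propto f_{1+}P(\hat q)$ and
$\vec\Gamma\cdot\vec\epsilon\propto M_{1+}P(\hat q\times\vec\epsilon\,)$,
where $P(\vec v)=2\hat r\cdot\vec v-i\vec\sigma\cdot(\hat r\times\vec v)$.
A Gamow-Teller current obeying (ii) has
$\vec H\cdot\vec\epsilon\propto-i(ef_\pi/q_c)f_{1+}P(\vec\epsilon\,)$.
For $\vec\epsilon=\hat x-i\hat y$, the helicity favored by neutrinos,
$\Gamma-H\propto M_{1+}+ef_\pi f_{1+}/q_c$.
This is the known constructive vector-axial interference.

At the peak, the branching ratio
$B(\Delta\to N\gamma)\simeq0.6\%$~\cite{pdg} fixes $\bar M$ through
$4\pi B/q_c^2=(16\pi/3)(k_M/q_c)\bar M^2$.
With $k_M=0.227$~GeV and $q_c=0.258$~GeV, this gives
$k_M\bar M/(ef_\pi)\simeq2.25$~GeV$^{-1}$.
For illustration we take the round values $\delta_{31}=-15^\circ$ and
$\bar E/\bar M=-0.4$.
At $\vartheta=90^\circ$ and $m=0$, the predicted modulation relative to
the forward cross section is then
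\begin{equation}
\frac{(E+E')\theta}{ef_\pi}\,\frac{\IM Z}{I}\,\sin\phi
\simeq-1.9\,\frac{E+E'}{\rm GeV}\,\theta\sin\phi .
\end{equation}
For $E=1$~GeV its amplitude is about 16\% already at $\theta=3^\circ$.
With $M_{1+}$ and $f_{1+}$ alone, the right side of Eq.~(\ref{eq:incl})
is about $1.1\,(E+E')/{\rm GeV}$.
These numbers are rough estimates.
They omit other partial waves, and the expansion requires
$Q^2\ll q_c^2$.
The pion mass correction is also appreciable here, as it is for the
forward relation: the $P$-wave barrier factor~\cite{adler65} is
$q_c/k_M\simeq1.14$.

Finally, these relations give a test of reaction models that is
independent of $F_2(Q^2=0)$.
A model with the $\Delta$ alone can be normalized to the PCAC value of
$F_2$, but it has $\IM Z=0$ and misses Eq.~(\ref{eq:delta}) entirely.
We have not evaluated the relations with a full set of coupled-channels
amplitudes.
Such an evaluation needs no new parameter, and it could be compared
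channel by channel with the Rein-Sehgal model~\cite{rs} and the other
models used in event generators.

\end{document}
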